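\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obv}{Observation}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Separable means without continuity]{The theorems of Debreu and Gorman for means without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that separability, a purely ordinal property, forces a mean to be continuous. Let $M\colon I^n\to I$, $n\geq3$, be reflexive and strictly increasing in each variable. If every set of variables is separable (the sure-thing principle), then $M(\bx)=(f_1+\dots+f_n)^{-1}(f_1(x_1)+\dots+f_n(x_n))$ with continuous, strictly increasing $f_1,\dots,f_n$. More generally, any two overlapping separable sets yield an additive decomposition with continuous generators. Thus the theorems of Debreu and Gorman hold for means with no continuity, restricted solvability or Archimedean axiom. We deduce a canonical factorization of strictly increasing means, and we solve the generalized associativity and generalized bisymmetry equations for them. The known automatic continuity theorems for strictly increasing bisymmetric means are special cases.
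\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to remove the continuity hypothesis from the additive representation theory of means. A group of variables of a function is called separable if the way in which the function ranks the values of these variables does not depend on the remaining ones. We prove that if a function of $n\geq 3$ variables on a real interval is reflexive and strictly increasing in each variable, and all groups of its variables are separable, then it has the form
\begin{equation}\label{E:gqa}
\cA_{f_1,\dots,f_n}(x_1,\dots,x_n):=(f_1+\dots+f_n)^{-1}\big(f_1(x_1)+\dots+f_n(x_n)\big),
\end{equation}
where $f_1,\dots,f_n$ are continuous and strictly increasing (Theorem \ref{T:debreu}). This follows from our main result, Theorem \ref{T:overlap}, which obtains an additive decomposition from just two overlapping separable groups.

The subject begins with the quasi-arithmetic means, for which $f_1=\dots=f_n$. Kolmogoroff \cite{Kolmogoroff}, Nagumo \cite{Nagumo} and de Finetti \cite{deFinetti} characterized them by a replacement axiom, and Acz\'el \cite{Aczel} by bisymmetry. Both axioms imply that certain overlapping groups of variables are separable. That this alone leads to additivity is the content of the theorems of Debreu \cite{Debreu} and Gorman \cite{Gorman}, which are basic to utility theory. In the theory of functional equations the same phenomenon appears in the generalized associativity equation and in the generalized bisymmetry equation of consistent aggregation (see Acz\'el and Maksa \cite{AczelMaksa} and Maksa \cite{Maksa1999,Maksa2005}). The means \eqref{E:gqa} were studied by Matkowski \cite{Matkowski} and characterized by Matkowski and P\'ales \cite{MatkowskiPales}.

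These representation theorems for real functions assume continuity. The algebraic theory of conjoint measurement \cite{KLST,Wakker1988} uses restricted solvability and an Archimedean axiom instead. For a strictly increasing mean, however, restricted solvability says that the one-variable sections have the intermediate value property, so it is continuity under another name (compare \cite{GKU}).

Burai, Kiss and Szokol \cite{BKS2021} discovered that continuity can be dropped from Acz\'el's theorem on symmetric bisymmetric means. Kiss and Shulman \cite{KissShulman} extended this to $n$ variables and to the theorem of Kolmogoroff, Nagumo and de Finetti. Kiss and Okamura \cite{KissOkamura} then removed symmetry, in any number of variables; see also \cite{BKS2023,BKS2026}. Kiss \cite{Kiss} showed that reflexivity cannot be omitted. These results suggest asking whether automatic continuity is peculiar to bisymmetry or belongs to the whole additive theory. We show that it belongs to the whole theory, and we recover the theorems of \cite{BKS2021,KissShulman,KissOkamura} just mentioned without using them.

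The earlier proofs iterate one operation, or one compatible family of operations, and build the generator on a dense set of parameters. This is not available here, since the means that occur in our equations may all be different. We construct the generator as an invariant length, by a limit of ratios of counting numbers, in the manner of H\"older \cite{Holder} and of the construction of Haar measure \cite{Weil}. The main difficulty is to prove that these numbers are finite, which is an Archimedean property. We show that the set of points where this property fails is closed, countable and has no isolated points, so that it is empty. The countability comes from the disjoint interval argument of \cite{BKS2021}.

Section \ref{S:prelim} fixes the terminology, recalls the classical theorems and contains three lemmas. The results are stated and proved in Section \ref{S:main}. Section \ref{S:further} lists some problems that our method leaves open.

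\section{Preliminary results and notations}\label{S:prelim}

Throughout, $I\subseteq\R$ is a proper interval, that is, one with at least two points, and $[n]:=\{1,\dots,n\}$. We call a map $U\colon I^n\to\R$
\begin{enumerate}[(i)]
\item \emph{reflexive}, if its \emph{diagonal} $t\mapsto U(t,\dots,t)$ is the identity of $I$;
\item \emph{partially strictly increasing}, if it is strictly increasing in each variable when the others are fixed;
\item a \emph{strictly increasing mean}, if it has both of these properties;
\item \emph{symmetric}, if it is invariant under permutations of the variables.
\end{enumerate}
A strictly increasing mean satisfies $\min\bx<U(\bx)<\max\bx$ for every nonconstant $\bx$; in particular, it maps into $I$. A function of the form \eqref{E:gqa}, with continuous and strictly increasing $f_i\colon I\to\R$, is a \emph{generalized quasi-arithmetic mean}. Whenever we write $\cA_{f_1,\dots,f_n}$, the generators are understood to have these two properties.

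Given $A\subseteq[n]$, we write the points of $I^n$ as $(\bx,\bw)$ with $\bx\in I^A$ and $\bw\in I^{[n]\setminus A}$. A number written in place of a block of variables stands for the constant block. A nonempty set $A$ is \emph{separable} for $U$ if
\[
U(\bx,\bw)\leq U(\bx',\bw)\quad\Longrightarrow\quad U(\bx,\bw')\leq U(\bx',\bw')
\]
for all $\bx,\bx',\bw,\bw'$. For partially strictly increasing $U$, the singletons and $[n]$ are separable; we call these sets \emph{trivial}. A mean is \emph{prime} if it has no other separable sets. At the other extreme, all nonempty sets are separable for $\cA_{f_1,\dots,f_n}$. Two sets $A,B$ \emph{overlap} if $A\setminus B$, $A\cap B$ and $B\setminus A$ are nonempty.

For comparison, we recall the classical results in this setting. They will not be used in the proofs.

\begin{thm}[Debreu \cite{Debreu}, Gorman \cite{Gorman}]
Let $U\colon I^n\to\R$ be continuous and partially strictly increasing.
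\begin{enumerate}[(i)]
\item If $n\geq3$ and all nonempty sets are separable, then $U$ is a strictly increasing function of a sum $f_1(x_1)+\dots+f_n(x_n)$ with continuous terms.
\item If $A$ and $B$ are overlapping separable sets, then $A\setminus B$, $A\cap B$, $B\setminus A$ and their unions are separable, and $U$ depends on the variables in $A\cup B$ through a sum of three functions, one for each of these three blocks.
\end{enumerate}
\end{thm}

Results on means apply to all functions with a continuous diagonal.

\begin{obv}\label{O:diag}
If $U$ is partially strictly increasing and its diagonal $\delta$ is continuous, then $\delta^{-1}\circ U$ is a strictly increasing mean with the same separable sets as $U$.
\end{obv}
\begin{proof}
The value $U(\bx)$ lies between $\delta(\min\bx)$ and $\delta(\max\bx)$, hence in $\delta(I)$. The rest holds because $\delta^{-1}$ is strictly increasing.
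\end{proof}

The next lemma shows that every separable set has a mean of its own, even if $M$ is discontinuous.

\begin{lem}\label{L:partial}
Let $A$ be separable for the strictly increasing mean $M$. Then there is a unique map $M_A\colon I^A\to I$ such that
\[
M(\bx,\bw)=M(M_A(\bx),\bw)\qquad\text{for all }\bx,\bw,
\]
and $M_A$ is a strictly increasing mean.
\end{lem}
\begin{proof}
We may assume $A\neq[n]$. Fix $\bx\in I^A$ and put $a=\min\bx$, $b=\max\bx$. The set
\[
T:=\{r\in[a,b]: M(r,\bw)\leq M(\bx,\bw)\}
\]
is an interval containing $a$, and it does not depend on $\bw$. Let $t=\sup T$ and $m=M(\bx,t)\in[a,b]$. If $m<r<t$, then $r\in T$, so $m\geq M(r,t)\geq r$, which is absurd. If $t<r<m$, then $r\notin T$, so $m<M(r,t)\leq r$, which is absurd as well. Hence $M(\bx,t)=t=M(t,t)$. By separability, $M(\bx,\bw)=M(t,\bw)$ for all $\bw$, and we put $M_A(\bx)=t$. The other assertions hold because $t\mapsto M(t,\bw)$ is strictly increasing.
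\end{proof}

We call $M_A$ the \emph{partial mean} of $A$. The following two lemmas are standard in the continuous theory. We use the fact that a continuous function on an interval which satisfies Jensen's equation near each point is affine.

\begin{lem}\label{L:unique}
Let $n\geq2$ and let $f_i,\tilde f_i\colon I\to\R$, $i\in[n]$, be continuous and strictly increasing. If $\sum_i\tilde f_i(x_i)$ depends only on $\sum_if_i(x_i)$, then $\tilde f_i=\lambda f_i+c_i$ with constants $\lambda>0$ and $c_i\in\R$.
\end{lem}
\begin{proof}
Put $\psi_i=\tilde f_i\circ f_i^{-1}$. For $i\neq j$ we have
\[
\psi_i(\xi+\varepsilon)-\psi_i(\xi)=\psi_j(\eta+\varepsilon)-\psi_j(\eta)
\]
whenever both sides are defined. For small $\varepsilon$ the left side is therefore independent of $\xi$. Thus $\psi_i$ satisfies Jensen's equation locally and is affine. The same identity shows that the slopes agree.
\end{proof}

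\begin{lem}\label{L:transfer}
Let $U\colon I^n\to\R$ be partially strictly increasing and let $f_1,\dots,f_n\colon I\to\R$ be continuous and strictly increasing. Call $\{i,j\}$ an edge if, for all fixed values of the other variables, $U$ depends only on $f_i(x_i)+f_j(x_j)$. If the resulting graph on $[n]$ is connected, then
\[
U(\bx)=\Phi\big(f_1(x_1)+\dots+f_n(x_n)\big)
\]
with a strictly increasing $\Phi$. If $U$ is also reflexive, then $U=\cA_{f_1,\dots,f_n}$.
\end{lem}
\begin{proof}
Use the coordinates $\xi_i=f_i(x_i)$, which range over the intervals $f_i(I)$. An edge allows us to transfer any amount between two coordinates, within these intervals, without changing $U$.

Let $\{i,j\}$ and $\{j,l\}$ be distinct edges. We want to transfer $\varepsilon>0$ from $\xi_l$ to $\xi_i$. By subdividing, we may assume that $\varepsilon$ is less than half the length of $f_j(I)$. Then $\xi_j+\varepsilon$ or $\xi_j-\varepsilon$ lies in $f_j(I)$. In the first case we transfer from $l$ to $j$ and then from $j$ to $i$. In the second case we make these transfers in the opposite order. So $\{i,l\}$ is an edge, and the graph is complete.

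If $\xi\neq\xi'$ have the same coordinate sum, choose $i,l$ with $\xi_i<\xi_i'$ and $\xi_l>\xi_l'$. Transferring $\min\{\xi_i'-\xi_i,\,\xi_l-\xi_l'\}$ reduces the number of coordinates in which the two points differ. Hence $U$ is a function $\Phi$ of the sum. Every value of the sum is attained on the diagonal, and $\Phi\circ(f_1+\dots+f_n)$ is the diagonal of $U$. This gives the remaining assertions.
\end{proof}

\begin{rem}\label{R:examples}
The following examples show the role of the hypotheses in our theorems. In (a)--(c) we take $I=\R$.
\begin{enumerate}[(a)]
\item Let $D(x,y)=\frac{x+y}2$ if $x+y\leq0$, and $D(x,y)=\frac{x+y}2+\frac{|x-y|}6$ otherwise. This is a discontinuous strictly increasing mean for which all nonempty sets are separable, so at least three variables are needed. The mean $\frac12(D(x_1,x_2)+x_3)$ shows that one nontrivial separable set is not enough. The mean $\frac13(D(x_1,x_2)+x_3+x_4)$ shows that the partial means in Theorem \ref{T:overlap} need not be continuous.
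\item The function $x+\lfloor x\rfloor+y+z$ shows that reflexivity cannot be omitted.
\item The function $x+\lfloor x\rfloor+y-z-\lfloor z\rfloor$ is reflexive and strictly monotone in each variable, and all nonempty sets are separable. So ``increasing'' cannot be replaced by ``monotone''.
\item The lexicographically ordered set $\R\times[0,1]$ is a densely ordered, conditionally complete chain. The coordinatewise arithmetic mean on it is strictly increasing and all nonempty sets are separable, but it is discontinuous in the order topology. So order completeness of $I$ is not sufficient.
\end{enumerate}
\end{rem}

\section{Main results}\label{S:main}

All the regularity comes from the following theorem on two-variable means.

\begin{thm}\label{T:key}
Let $F\colon I^2\to I$ be a strictly increasing mean, let $Z$ be a proper interval, and let $L\colon I\times Z\to\R$ be partially strictly increasing. Assume that
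\begin{equation}\label{E:C}
\left.
\begin{aligned}
F(x,y)&\leq F(x',v)\\
F(x',v')&\leq F(x,y')\\
L(v,t)&\leq L(v',s)
\end{aligned}
\right\}
\quad\Longrightarrow\quad L(y,t)\leq L(y',s)
\end{equation}
for all $x,x',y,y',v,v'\in I$ and $s,t\in Z$. Then $F$ is a generalized quasi-arithmetic mean. In particular, it is continuous.
\end{thm}

\begin{proof}
In this proof $J,J',J_0$ and $[a,b]$ denote compact proper subintervals of $I$, and neighbourhoods are relative to $I$. We write
\[
x\circ y:=F(x,y),\qquad x\circ[y,y']:=[x\circ y,\,x\circ y'].
\]
We do not know yet that the latter interval is the image of $[y,y']$.

\medskip
\textbf{First step:} We define a sequence of notions of a long interval.

A monotone function has countably many discontinuities. So we can fix an interior point $s$ of $Z$ at which all the functions $L(q,\cdot)$, $q\in I\cap\Q$, are continuous. Fix also a sequence $t_k\in Z$ that decreases strictly to $s$.

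Call $J$ \emph{$k$-long} if it contains an interval $x'\circ[v,v']$ with $L(v,t_k)\leq L(v',s)$, and \emph{$k$-short} otherwise. We have the following properties.
\begin{enumerate}
\item[(L1)] An interval containing a $k$-long interval is $k$-long.
\item[(L2)] The interval $x\circ[y,y']$ is $k$-long if and only if $L(y,t_k)\leq L(y',s)$. In particular, this does not depend on $x$.
\item[(L3)] Every $J$ is $k$-long for all sufficiently large $k$.
\end{enumerate}
Here (L1) is clear, and (L2) follows from \eqref{E:C}. For (L3), let $J=[a,b]$ and choose a rational $q\in\,]a,b[$. Then
\[
L(a,t_k)<L(q,t_k)\longrightarrow L(q,s)<L(b,s).
\]
Hence $a\circ J$, which is contained in $J$, is $k$-long for large $k$.

\medskip
\textbf{Second step:} We prove that, for every $k$, each $J$ can be divided into finitely many $k$-short intervals.

Fix $k$ and omit it from the terminology. Let $E^+$ be the set of those $p\in I$, $p<\sup I$, for which every interval $[p,u]$ is long. Let $E^-$ be the set of those $p\in I$, $p>\inf I$, for which every interval $[u,p]$ is long. We show that $E:=E^+\cup E^-$ is empty.

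\emph{The set $E$ is countable.} If $p<q$ both belong to $E^+$, then $p\circ[p,q]=[p,p\circ q]$ is long. If both belong to $E^-$, then $q\circ[p,q]=[q\circ p,q]$ is long. In either case $L(p,t_k)\leq L(q,s)$ by (L2). So the nonempty open intervals $]L(p,s),L(p,t_k)[$ are pairwise disjoint for $p\in E^+$, and likewise for $p\in E^-$.

\emph{The set $E$ is closed in $I$.} If points of $E$ accumulate at $p\in I$ from the right, then every $[p,u]$ has a point of $E$ in its interior, and so it contains a long interval. Thus $p\in E^+$. Accumulation from the left gives $p\in E^-$.

\emph{The set $E$ has no isolated points.} Let $p\in E^+$. We claim that
\begin{equation}\label{E:claim}
\text{for each $y>p$ there is $y'\in\,]p,y[$ such that $p\circ[y',y]$ is long.}
\end{equation}
Put $m=p\circ y$ and $y'=m\circ p$, so that $p<y'<m<y$. The interval $p\circ[p,m]=[p,p\circ m]$ is long, because $p\in E^+$. By (L2), so is $m\circ[p,m]=[y',m]$. Since $p\circ y'<y'$, we have
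\[
p\circ[y',y]=[p\circ y',m]\supseteq[y',m],
\]
and \eqref{E:claim} follows.

Now take any $y_0>p$ in $I$. By \eqref{E:claim} there are $y_0>y_1>y_2>\dots>p$ such that every $p\circ[y_{j+1},y_j]$ is long. Put $u_j=y_0\circ y_j$. By (L2), every $[u_{j+1},u_j]$ is long. The sequence $(u_j)$ decreases strictly to a limit $u$, and
\[
p<y_0\circ p\leq u<y_0.
\]
Each interval $[u,u']$ contains $[u_{j+1},u_j]$ for large $j$, so $u\in E^+$. As $y_0$ was arbitrary, $p$ is not isolated in $E$. For $p\in E^-$ the same argument applies with the order reversed, since it uses only (L1), (L2) and the fact that $F$ is a strictly increasing mean.

By Baire's theorem, a nonempty closed subset of $I$ without isolated points is uncountable. Hence $E=\emptyset$. So every point of $I$ has a short one-sided neighbourhood on each side on which $I$ extends beyond it. The assertion of this step follows by compactness and (L1).

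\medskip
\textbf{Third step:} We prove that $y\mapsto x\circ y$ is continuous for each $x$.

Suppose that it is not right continuous at $y$. Then there is $b\in I$ with $x\circ y<b\leq x\circ y'$ for all $y'>y$. By (L3), choose $k$ such that $[x\circ y,b]$ is $k$-long. Then $x\circ[y,y']$ is $k$-long for every $y'>y$. By (L2) so is $y\circ[y,y']$, and by (L1) so is $[y,y']$. Thus $y\in E^+$ for this $k$, contrary to the second step. In the same way, a left discontinuity would give $y\in E^-$.

Consequently, $y\mapsto x\circ y$ maps $J$ homeomorphically onto $x\circ J$.

\medskip
\textbf{Fourth step:} We construct an invariant length.

Let $N_k(J)$ be the largest number of $k$-long subintervals of $J$ with pairwise disjoint interiors. This number is finite. Indeed, if $J$ is divided into finitely many $k$-short intervals, then every $k$-long subinterval has a division point in its interior. By (L3), $N_k(J)\to\infty$ as $k\to\infty$. For $a<b<c$ we have
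\begin{equation}\label{E:almost}
N_k[a,b]+N_k[b,c]\leq N_k[a,c]\leq N_k[a,b]+N_k[b,c]+1,
\end{equation}
since at most one of the counted intervals has $b$ in its interior. By the third step, the compact proper subintervals of $x\circ J$ are exactly the intervals $x\circ J'$ with $J'\subseteq J$. So (L2) shows that $N_k(x\circ J)$ does not depend on $x$.

Fix an interval $J_0$ and a free ultrafilter $\mathcal U$ on $\N$, and put
\[
\mu(J):=\lim_{k\to\mathcal U}\frac{N_k(J)}{N_k(J_0)}\in[0,\infty].
\]
The quotient is defined for all large $k$. The function $\mu$ is monotone under inclusion and $\mu(J_0)=1$. By \eqref{E:almost}, $\mu[a,c]=\mu[a,b]+\mu[b,c]$ for $a<b<c$. Moreover,
\begin{equation}\label{E:inv}
\mu(x\circ J)=\mu(x'\circ J)\qquad\text{for all }x,x'\in I\text{ and all }J.
\end{equation}

\medskip
\textbf{Fifth step:} We prove that $0<\mu(J)<\infty$ for every $J$.

Let $S_{\rm fin}$ be the set of points of $I$ that have a neighbourhood $J$ with $\mu(J)<\infty$. Let $S_0$ be the set of points that have one with $\mu(J)=0$. Let $S$ be either of these sets; it is open in $I$. We claim that
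\begin{equation}\label{E:back}
x\circ y\in S\quad\Longrightarrow\quad y\in S.
\end{equation}
Indeed, if $x\circ y\in S$, then by the third step $y$ has a neighbourhood $J$ for which $\mu(x\circ J)$ is finite, respectively zero. The interval $y\circ J$ is also a neighbourhood of $y$, because $y\circ y=y$ and $F$ is partially strictly increasing. Now \eqref{E:back} follows from \eqref{E:inv}.

If $S$ were neither empty nor $I$, then some component of $S$ would have an endpoint $y\in I\setminus S$. For $x$ in this component, $x\circ y$ lies strictly between $x$ and $y$, hence in $S$. This contradicts \eqref{E:back}. So $S=\emptyset$ or $S=I$.

The interior of $J_0$ lies in $S_{\rm fin}$. Thus $S_{\rm fin}=I$, and $\mu$ is finite by compactness and additivity. In the same way, $S_0=I$ would give $\mu(J_0)=0$. Thus $S_0=\emptyset$, and $\mu$ is positive.

\medskip
\textbf{Sixth step:} We derive the representation.

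By the last two steps there is a strictly increasing $\varphi\colon I\to\R$ with $\mu[a,b]=\varphi(b)-\varphi(a)$. By \eqref{E:inv}, the difference $\varphi(x\circ y')-\varphi(x\circ y)$ does not depend on $x$. Fix $c\in I$ and put
\[
f(x):=\varphi(x\circ c),\qquad g(y):=\varphi(c\circ y)-\varphi(c).
\]
These functions are strictly increasing, and
\[
\varphi(x\circ y)=f(x)+g(y),\qquad x,y\in I.
\]
In particular, $\varphi=f+g$. Let $p\in I$, $p<\sup I$. As $u$ tends to $p$ from the right, each of $p\circ u$, $u\circ p$ and $u\circ u$ tends to $p$ and stays greater than $p$. Therefore
\[
\varphi(p+)=f(p)+g(p+)=f(p+)+g(p)=f(p+)+g(p+).
\]
Hence $f(p+)=f(p)$ and $g(p+)=g(p)$. Left continuity follows in the same way. So $f$ and $g$ are continuous, and $F=\cA_{f,g}$.
\end{proof}

Choosing for $L$ the mean itself, with its variables interchanged, we obtain a characterization in two variables by a single cancellation law.

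\begin{cor}\label{C:two}
A strictly increasing mean $F\colon I^2\to I$ is a generalized quasi-arithmetic mean if and only if the inequalities
\[
F(x,y)\leq F(x',v),\quad F(x',v')\leq F(x,y'),\quad F(t,v)\leq F(s,v')
\]
always imply $F(t,y)\leq F(s,y')$.
\end{cor}
\begin{proof}
For sufficiency, apply Theorem \ref{T:key} with $L(y,z)=F(z,y)$. For necessity, write the three inequalities in terms of the generators and add them.
\end{proof}

We turn to the generalized associativity equation
\begin{equation}\label{E:GA}
\tag{GA} G\big(F(x,y),z\big)=H\big(x,K(y,z)\big),\qquad x,y,z\in I.
\end{equation}

\begin{thm}\label{T:GA}
Let $F,K\colon I^2\to I$ be strictly increasing means, let $G,H\colon I^2\to\R$ be partially strictly increasing, and assume \eqref{E:GA}. Then there are continuous, strictly increasing $f,g,h\colon I\to\R$ such that
\[
F=\cA_{f,g},\qquad K=\cA_{g,h},
\]
and both sides of \eqref{E:GA} equal $\Phi(f(x)+g(y)+h(z))$ with a strictly increasing $\Phi$. If $G$ is reflexive, then $G=\cA_{f+g,h}$ and $H=\cA_{f,g+h}$.
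\end{thm}

\begin{proof}
Denote the two sides of \eqref{E:GA} by $U(x,y,z)$. We check \eqref{E:C} with $L=K$. Its three premises give
\[
U(x,y,t)\leq U(x',v,t)\leq U(x',v',s)\leq U(x,y',s).
\]
As $H$ is partially strictly increasing, $K(y,t)\leq K(y',s)$. By Theorem \ref{T:key}, $F=\cA_{f,g}$ for some $f,g$. Reversing the order of the three variables interchanges the roles of $F$ and $K$. So also $K=\cA_{\tilde g,h}$ for some $\tilde g,h$.

We compare $g$ and $\tilde g$ by the usual hexagon argument. Every point of $I$ has a neighbourhood on which the oscillations of $g$ and $\tilde g$ are less than the lengths of $f(I)$ and $h(I)$, respectively. Take $y_1<y_2<y_3$ in such a neighbourhood with
\[
\tilde g(y_2)-\tilde g(y_1)=\tilde g(y_3)-\tilde g(y_2),
\]
and choose $x,x',z,z'\in I$ such that
\[
f(x)-f(x')=g(y_2)-g(y_1),\qquad h(z)-h(z')=\tilde g(y_2)-\tilde g(y_1).
\]
Then $F(x,y_1)=F(x',y_2)$, $K(y_1,z)=K(y_2,z')$ and $K(y_2,z)=K(y_3,z')$. Hence
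\[
U(x,y_2,z')=U(x,y_1,z)=U(x',y_2,z)=U(x',y_3,z').
\]
It follows that $F(x,y_2)=F(x',y_3)$, that is,
\[
g(y_3)-g(y_2)=f(x)-f(x')=g(y_2)-g(y_1).
\]
So $g\circ\tilde g^{-1}$ satisfies Jensen's equation locally, and $g=\lambda\tilde g+c$ with $\lambda>0$. Replacing $h$ by $\lambda h$, we obtain $K=\cA_{g,h}$.

Lemma \ref{L:transfer} now gives the form of $U$. If $G$ is reflexive, then so is $U$, and $U=\cA_{f,g,h}$. It remains to note that $G(u,z)=U(u,u,z)$ and $H(x,u)=U(x,u,u)$.
\end{proof}

We can now prove the main result, which is Gorman's theorem for arbitrary strictly increasing means.

\begin{thm}\label{T:overlap}
Let $M\colon I^n\to I$ be a strictly increasing mean, and let $A,B$ be overlapping separable sets. Put
\[
P=A\setminus B,\qquad Q=A\cap B,\qquad R=B\setminus A.
\]
Then $P$, $Q$, $R$ and all their unions are separable. Moreover, there are continuous, strictly increasing $f,g,h\colon I\to\R$ such that
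\begin{equation}\label{E:gorman}
M(\bx,\by,\bz,\bw)=\Phi_{\bw}\Big(f\big(M_P(\bx)\big)+g\big(M_Q(\by)\big)+h\big(M_R(\bz)\big)\Big)
\end{equation}
for all $\bx\in I^P$, $\by\in I^Q$, $\bz\in I^R$ and all values $\bw$ of the remaining variables (if any), where each $\Phi_{\bw}$ is strictly increasing. In particular,
\[
M_{A\cup B}(\bx,\by,\bz)=\cA_{f,g,h}\big(M_P(\bx),M_Q(\by),M_R(\bz)\big).
\]
\end{thm}

\begin{proof}
In a comparison of $M(\bx,\by,\bz,\bw)$ with $M(\bx,\by',\bz,\bw)$ we may change $(\bz,\bw)$, since $A$ is separable, and we may change $\bx$, since $B$ is separable. Hence $Q$ is separable.

Consider first constant blocks. By Lemma \ref{L:partial}, the functions $F(x,y):=M_A(x,y)$ and $K(y,z):=M_B(y,z)$ are two-variable strictly increasing means, and for every $\bw$,
\begin{align*}
M(x,y,z,\bw)&=M\big(F(x,y),F(x,y),z,\bw\big)\\
&=M\big(x,K(y,z),K(y,z),\bw\big).
\end{align*}
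This is an equation of the form \eqref{E:GA}. Theorem \ref{T:GA}, applied for one value of $\bw$, gives $f,g,h$ with $F=\cA_{f,g}$ and $K=\cA_{g,h}$. By Lemma \ref{L:transfer}, for every $\bw$ there is a strictly increasing $\Phi_{\bw}$ with
\begin{equation}\label{E:const}
M(x,y,z,\bw)=\Phi_{\bw}\big(f(x)+g(y)+h(z)\big).
\end{equation}

Next we show that $P$ is separable. Fix $\bx\in I^P$. For $y\in I$, the number $M_A(\bx,y)$ lies between $F(\min\bx,y)$ and $F(\max\bx,y)$. Since $F$ is continuous, there is a unique $\theta(y)\in I$ with $M_A(\bx,y)=F(\theta(y),y)$. By \eqref{E:const},
\begin{equation}\label{E:theta}
M(\bx,y,z,\bw)=M(\theta(y),y,z,\bw)=\Phi_{\bw}\big(f(\theta(y))+g(y)+h(z)\big).
\end{equation}
If $y'$ is close to $y$, we can choose $z,z'$ with $g(y)+h(z)=g(y')+h(z')$. Then $M_B(y,z)=M_B(y',z')$, so $M(\bx,y,z,\bw)=M(\bx,y',z',\bw)$. Now \eqref{E:theta} gives $\theta(y)=\theta(y')$. Thus $\theta$ is locally constant, and so it is a constant $\bar x$. For arbitrary $\by,\bz,\bw$, putting $y=M_Q(\by)$, we get
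\[
M(\bx,\by,\bz,\bw)=M(\bx,y,\bz,\bw)=M(\bar x,y,\bz,\bw)=M(\bar x,\by,\bz,\bw).
\]
Here the middle equality holds because $M_A(\bx,y)=M_A(\bar x,y)$. So the points $\bx$ are ranked by the numbers $\bar x$, whatever the other variables are, and $P$ is separable. The same argument applies to $R$.

Replacing the three blocks by their partial means and using \eqref{E:const}, we obtain \eqref{E:gorman}. This formula shows that every union of $P,Q,R$ is separable, and it gives $M_{A\cup B}$.
\end{proof}

Debreu's theorem follows, under a weaker separability assumption.

\begin{thm}\label{T:debreu}
Let $n\geq3$ and let $M\colon I^n\to I$ be a strictly increasing mean. The following are equivalent.
\begin{enumerate}[(i)]
\item Every nonempty subset of $[n]$ is separable.
\item The separable two-element sets form a connected graph on $[n]$.
\item $M$ is a generalized quasi-arithmetic mean.
\end{enumerate}
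In particular, each of the first two conditions implies that $M$ is continuous.
\end{thm}

\begin{proof}
Only (ii)$\Rightarrow$(iii) needs proof. If $\{i,j\}$ and $\{j,l\}$ are distinct separable pairs, then $\{i,l\}$ is separable by Theorem \ref{T:overlap}. Hence all pairs are separable.

For $i\geq3$, apply Theorem \ref{T:overlap} to $\{1,2\}$ and $\{1,i\}$. For fixed values of the other variables, $M$ is a strictly increasing function of a sum
\[
f_1^{(i)}(x_1)+f_2^{(i)}(x_2)+f_i(x_i),
\]
whose terms are continuous, strictly increasing and independent of those values. Varying only $x_1$ and $x_2$, we see that the sums $f_1^{(i)}(x_1)+f_2^{(i)}(x_2)$, for different $i$, are functions of each other. By Lemma \ref{L:unique}, we may rescale the triples and add constants so that $f_1^{(i)}=f_1$ and $f_2^{(i)}=f_2$ do not depend on $i$. Lemma \ref{L:transfer}, with the edges $\{1,i\}$, $2\leq i\leq n$, gives $M=\cA_{f_1,\dots,f_n}$.
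\end{proof}

By Observation \ref{O:diag}, a partially strictly increasing function of at least three variables, all of whose nonempty sets of variables are separable, is therefore continuous as soon as its diagonal is. In decision theory, complete separability is the finite form of Savage's sure-thing principle \cite{Savage}, and Theorem \ref{T:debreu} reads as follows.

\begin{cor}
Let $n\geq3$. A complete and transitive relation $\precsim$ on $I^n$ is represented by $f_1(x_1)+\dots+f_n(x_n)$, with continuous and strictly increasing $f_i$, if and only if
\begin{enumerate}[(i)]
\item increasing one coordinate of a point gives a strictly preferred point;
\item every point is indifferent to a constant one, its certainty equivalent;
\item changing a common coordinate of two points to another common value does not affect the preference between them.
\end{enumerate}
\end{cor}
\begin{proof}
Necessity is clear. By (i) and (ii), the certainty equivalent is unique and defines a strictly increasing mean that represents $\precsim$. By (iii), all nonempty sets are separable for this mean, so Theorem \ref{T:debreu} applies.
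\end{proof}

We next describe the structure of an arbitrary strictly increasing mean $M$. Call a separable set \emph{strong} if it overlaps no separable set. Any two strong sets are nested or disjoint. So they form a tree under inclusion, with root $[n]$ and with the singletons as leaves. Let $S$ be strong, $|S|\geq2$, and let $C_1,\dots,C_k$ be its children; they partition $S$. The \emph{factor} of $M$ at $S$ is the strictly increasing mean $N_S\colon I^k\to I$ whose value at $(t_1,\dots,t_k)$ is the value of $M_S$ at the point that equals $t_i$ on $C_i$. By Lemma \ref{L:partial},
\begin{equation}\label{E:factor}
M_S=N_S(M_{C_1},\dots,M_{C_k}).
\end{equation}
Thus $M$ is canonically a composition of its factors, in which each variable occurs once.

\begin{thm}\label{T:tree}
Every factor of a strictly increasing mean is either prime or a generalized quasi-arithmetic mean of at least three variables. In particular, a strictly increasing mean is continuous if its prime factors are.
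\end{thm}

\begin{proof}
The combinatorial part of the argument is that of Gorman's utility trees \cite{Gorman} and of partitive families \cite{CHM}; we include it for completeness.

Suppose that $N_S$ is not prime, so that $k\geq3$. By \eqref{E:factor}, and since each $M_{C_i}$ maps onto $I$, a set $T\subseteq[k]$ is separable for $N_S$ exactly when $V=\bigcup_{i\in T}C_i$ is separable for $M$. If such a $T$ is nontrivial, then $V$ is not strong, so it overlaps a separable set $W$. Since $S$ and its children are strong, $W$ is a union of children of $S$. Hence every nontrivial separable set of $N_S$ overlaps another one. From now on separability refers to $N_S$, and we use the closure properties in Theorem \ref{T:overlap}.

Let $A$ be a maximal nontrivial separable set, and let $B$ be a separable set overlapping it. By maximality $A\cup B=[k]$, so $[k]\setminus A=B\setminus A$ is separable. If this set had at least two elements, it would overlap a separable set $C$. Then $C$ would contain or overlap $A$, and $A\cup C$ would be a separable set strictly between $A$ and $[k]$. This is impossible.

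So the maximal nontrivial separable sets are the sets $[k]\setminus\{i\}$, where $i$ runs over some set $D$. Since $B\not\subseteq A$, we have $|D|\geq2$. Taking symmetric differences, we see that all pairs in $D$ are separable. Taking unions, we see that $D$ is separable. But $D$ lies in no set $[k]\setminus\{i\}$ with $i\in D$, so it is trivial, and $D=[k]$. Theorem \ref{T:debreu} completes the proof.
\end{proof}

Our next application is the generalized bisymmetry equation
\begin{multline}\label{E:GB}
\tag{GB} F\big(G_1(x_{11},\dots,x_{1n}),\dots,G_m(x_{m1},\dots,x_{mn})\big)\\
=G\big(F_1(x_{11},\dots,x_{m1}),\dots,F_n(x_{1n},\dots,x_{mn})\big),
\end{multline}
where $m,n\geq2$ and $x_{ij}\in I$. The outer functions are defined on the products of the ranges of the inner ones.

\begin{cor}\label{C:GB}
Let all the functions in \eqref{E:GB} be real valued and partially strictly increasing, and denote the two sides by $U$. If the diagonal of $U$ is continuous, then
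\[
U=\Phi\Big(\sum_{i,j}f_{ij}(x_{ij})\Big)
\]
with continuous, strictly increasing $\Phi$ and $f_{ij}$. In particular, strictly increasing means satisfy \eqref{E:GB} if and only if
\begin{gather*}
G_i=\cA_{f_{i1},\dots,f_{in}},\qquad F_j=\cA_{f_{1j},\dots,f_{mj}},\\
F=\cA_{r_1,\dots,r_m},\qquad G=\cA_{c_1,\dots,c_n}
\end{gather*}
for some such $f_{ij}$, where $r_i=\sum_jf_{ij}$ and $c_j=\sum_if_{ij}$.
\end{cor}

\begin{proof}
By Observation \ref{O:diag}, it suffices to prove the first assertion when $U$ is a strictly increasing mean. Every row and every column is separable. A separable subset of a row with at least two elements overlaps each column that it meets. By Theorem \ref{T:overlap}, it stays separable when any one element is deleted. Thus all pairs within a row are separable, and so are all pairs within a column. These pairs form a connected graph, and Theorem \ref{T:debreu} applies.

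If all the functions are means, then $G_i$ and $F_j$ are the partial means of the rows and columns. The means $F$ and $G$ are the restrictions of $U$ to the arrays with constant rows and with constant columns, respectively. This gives the formulas. The converse follows by substitution.
\end{proof}

\begin{rem}
A map $F\colon I^n\to I$ is bisymmetric if \eqref{E:GB} holds with $m=n$ and with all the functions equal to $F$. For a strictly increasing mean, Corollary \ref{C:GB} then gives $F=\cA_{f_{1j},\dots,f_{nj}}$ for every $j$. By Lemma \ref{L:unique}, each $f_{1j}$ is an increasing affine function of $\varphi:=f_{11}$. Since also $F=\cA_{f_{11},\dots,f_{1n}}$, we get
\[
F(\bx)=\varphi^{-1}\big(\lambda_1\varphi(x_1)+\dots+\lambda_n\varphi(x_n)\big),\qquad\lambda_i>0,\quad\sum_i\lambda_i=1.
\]
This is the theorem of Kiss and Okamura \cite{KissOkamura}. Its symmetric cases are those of \cite{BKS2021} and \cite{KissShulman}.
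\end{rem}

Finally, for symmetric means there is a dichotomy.

\begin{cor}\label{C:sym}
A symmetric strictly increasing mean is either prime or quasi-arithmetic.
\end{cor}
\begin{proof}
Let $A$ be a nontrivial separable set, and choose $i\in A$ and $j\notin A$. By symmetry, $(A\setminus\{i\})\cup\{j\}$ is separable, and it overlaps $A$. So $\{i,j\}$ is separable by Theorem \ref{T:overlap}, and by symmetry all pairs are. By Theorem \ref{T:debreu}, the mean is $\cA_{f_1,\dots,f_n}$. Symmetry gives $f_i(x)+f_j(y)=f_i(y)+f_j(x)$ for all $i,j$, so the generators differ by constants.
\end{proof}

Thus, for each $n\geq3$, the single replacement identity
\[
M_n(x_1,\dots,x_n)=M_n\big(M_2(x_1,x_2),M_2(x_1,x_2),x_3,\dots,x_n\big)
\]
forces a symmetric strictly increasing mean $M_n$ to be quasi-arithmetic, with $M_2$ as a partial mean. By Lemma \ref{L:unique}, $M_2$ determines the generator up to an affine change. This contains the continuity-free Kolmogoroff--Nagumo--de Finetti theorem of \cite{KissShulman}.

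\section{Further directions}\label{S:further}

\subsection*{Problems in two variables}
The cancellation law in Corollary \ref{C:two} has three premises. Under continuity, the double cancellation law
\[
\left.
\begin{aligned}
F(x,y')&\leq F(x',y)\\
F(x',y'')&\leq F(x'',y')
\end{aligned}
\right\}
\quad\Longrightarrow\quad F(x,y'')\leq F(x'',y)
\]
is already sufficient for additivity (see \cite[Chapter 6]{KLST}).

\begin{que}
Is every strictly increasing mean with the double cancellation property continuous?
\end{que}

Question 2 of \cite{BKS2021} also includes operations that are not means, such as $2x-y$. By Remark \ref{R:examples}(c), an argument based only on separability and reflexivity cannot cover them.

\begin{que}
Let $F\colon I^2\to I$ be reflexive and bisymmetric, strictly increasing in one variable and strictly decreasing in the other. Must $F$ be continuous?
\end{que}

\subsection*{A problem in several variables}
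Rank-dependent models require separability only among points whose coordinates are ordered in the same way; see \cite{Wakker1993} for the continuous theory. The second step in the proof of Theorem \ref{T:key} evaluates the mean on both sides of the diagonal, so it does not apply to them.

\begin{que}
Let $n\geq3$, and let $M$ be a strictly increasing mean for which the separability condition holds for every set of variables whenever the four points involved satisfy $x_1\leq\dots\leq x_n$. Must $M$ be continuous in the interior of this region?
\end{que}

\end{document}
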